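\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage{tcolorbox}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\obl}{\mathrm{obl}}
\newcommand{\cluster}{\textnormal{\textsc{Cluster}}}
\newcommand{\clusterstar}{\textnormal{\textsc{Cluster}$^*$}}
\newcommand{\binsstar}{\textnormal{\textsc{Bins}$^*$}}
\newcommand{\detour}{\textnormal{\textsc{Detour}}}

\title{Tight Bounds for Uncoordinated Unique IDs\\ Against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

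\begin{document}
\maketitle

\begin{abstract}
The \defn{Uncoordinated Unique Identifiers Problem} (UUIDP) asks for a randomized algorithm whose $n$ independent instances can hand out a total of $d$ IDs from $\{1,\dots,m\}$, without communicating, so that no ID is likely to appear twice. Dillinger, Farach-Colton, Tagliavini and Walzer (PODS 2023) proved that the optimal worst-case collision probability is $\Theta(nd/m)$ when $nd\le m$ and the requests are fixed in advance. Against an \emph{adaptive} adversary they achieved $O((nd/m)\log(1+d/n))$, and it remained open whether the logarithm is needed.

We prove that it is. More generally, suppose that $n$ and $d$ are only known to lie in given intervals, so that $n$ can be as large as $N$ and $d/n$ can vary by a factor of $\Delta$. We show that the best algorithm then loses a factor of $\Theta(\min(N,\log 2\Delta))$ over $nd/m$, for every choice of the intervals. Unless $n$ is very small, every algorithm suffers the logarithmic loss at almost all orders of magnitude of $d$. We also determine the trade-off between oblivious and adaptive guarantees. In particular, an algorithm that is optimal against oblivious adversaries loses a factor of $m^{\Omega(1)}$ against adaptive ones.
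\end{abstract}

\section{Introduction}

Many distributed storage systems let each machine name its own objects. This avoids a central naming service, but two machines may pick the same name. The designer has to make that event unlikely, ideally without knowing how many machines there will be or how many objects they will create.

Dillinger, Farach-Colton, Tagliavini and Walzer~\cite{DFTW}, motivated by RocksDB, formalized this task as the \defn{Uncoordinated Unique Identifiers Problem} (UUIDP). An adversary sends $d$ requests to $n$ independent \defn{instances} of one algorithm. Each request is answered with an ID from $[m]:=\{1,\dots,m\}$, and the adversary wins if it obtains a \defn{collision}, that is, the same ID twice. An instance sees only its own requests.

For \emph{oblivious} adversaries, which fix their requests beforehand, the worst case is settled in~\cite{DFTW}. Every algorithm has collision probability $\Omega(\min(1,nd/m))$. This is attained by \cluster{}, which counts upwards from a random starting point.

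An \emph{adaptive} adversary looks at the IDs it has received before choosing the next request. It can find the two instances of \cluster{} that started closest together and drive one into the other, gaining a factor of $n$. The algorithm \clusterstar{} of~\cite{DFTW} resists this attack by jumping to a new random point whenever its number of requests has doubled. Its collision probability is $O((nd/m)\log(1+d/n))$. However, the only general lower bound was the oblivious one. Of the four settings studied in~\cite{DFTW}, this was the one in which the bounds did not match.

\subsection{Our results}

We close the gap by raising the lower bound. Call $d/n$ the \defn{load}, and call the ratio between the collision probability and $nd/m$ the \defn{overhead}. Precise versions of the following statements appear in Section~\ref{sec:overview}.
\begin{itemize}
\item For every $2\le H\le m$, every algorithm has adaptive overhead $\Omega(\log H)$ at some load of at most $H$. Hence the bound for \clusterstar{} is optimal.
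\item If $n$ and $d$ range over given intervals, then the best possible adaptive overhead is $\Theta(\min(N,\log 2\Delta))$, where $N$ is the largest value of $n$ and $\Delta$ is the ratio between the largest and the smallest load.
\item For a tolerated collision probability $\varepsilon$, the best algorithm withstands all adaptive adversaries with $nd$ up to $\Theta(\varepsilon m/\log(\varepsilon m))$, and no further.
\item The logarithmic lower bound holds for all but an $\eta$-fraction of the loads $2,4,8,\dots,m$, provided that $n\ge(\log m)^{5/\eta}$. The exponent is optimal up to a constant factor.
\item Adaptive overhead $L$ forces oblivious overhead $\Omega(\log m/\log(2+L/\log m))$, and this trade-off is tight.
\end{itemize}
The lower bounds apply to all algorithms. We assume no symmetry, and no limit on time or memory.

\subsection{Related work}

The closest work is~\cite{DFTW}, and we know of no later progress on its adaptive bounds. Our upper bounds use its algorithms with modified parameters, and our algorithm \detour{} interleaves \cluster{} with the chunks and bins of its algorithm \binsstar{}. We also borrow an idea from its competitive lower bound~\cite[Lemmas 23 and 25]{DFTW}, which applies the Cauchy--Schwarz inequality to output probabilities summed over geometrically growing demands. That argument is oblivious, so it cannot by itself give a worst-case bound above $nd/m$.

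Our adversary keeps track of the IDs that have become likely given what it has seen. This resembles the learning of heavy queries in the attacks on key agreement by Impagliazzo and Rudich~\cite{IR} and by Barak and Mahmoody-Ghidary~\cite{BM}.

Unique names have also been studied for processes that can communicate, as in renaming~\cite{ABDPR} and in ID generation from shared registers~\cite{AKA}. In missing item finding~\cite{Stoeckl,CS}, a streaming algorithm must avoid items chosen by an adaptive adversary. There the algorithm sees the items, and the obstacle is its limited memory.

\subsection{Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:overview} states the algorithms and theorems. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:tools} develops the lower bound technique, which Sections~\ref{sec:main}--\ref{sec:tradeoff} apply. The proofs do not depend on results from other papers.

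\section{Model and Definitions}
\label{sec:model}

We use the model of~\cite{DFTW}. An \defn{algorithm} $\A$ is a probability distribution on the permutations of $[m]$. Each instance draws a permutation independently and answers its $t$th request with the $t$th entry. We write $X[t]$ for the set of the first $t$ IDs of an instance.

\paragraph{Oblivious and adaptive adversaries.}
Let $d\ge n\ge2$. An \defn{adaptive adversary} knows $\A$ and picks the instance for each request after seeing all earlier answers. Let $p_\A(n,d)$ be the largest collision probability of such an adversary that uses at most $n$ instances and at most $d$ requests. Let $p^{\obl}_\A(n,d)$ be the same maximum over \defn{oblivious adversaries}, which ignore the answers. Adversaries may toss coins, since fixing the best outcome of the coins cannot hurt them. Both quantities are nondecreasing in $n$ and $d$, and both equal $1$ if $d>m$.

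\paragraph{Prior knowledge.}
We describe what the designer knows by two intervals of integers, $I$ and $I'$. They define the \defn{box}
\[
\B=\{(n,d)\in I\times I' \mid 2\le n\le d\le m/n\},
\]
which we assume to be nonempty. Pairs with $nd>m$ are left out because every algorithm fails on them with constant probability. Let $N(\B)$ be the largest $n$ occurring in $\B$, and let $\Delta(\B)$ be the largest load in $\B$ divided by the smallest.

\paragraph{Describing algorithms.}
If the rules of an algorithm tell an instance to repeat one of its own IDs, or cannot be carried out, then from that point on the instance returns its unused IDs in increasing order. In upper bounds we let the instances follow the rules blindly, and we bound the probability of any repetition, within an instance or across instances. This suffices because the two games agree until the first repetition.

\paragraph{Notation.}
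Logarithms are to base $2$ unless a base is shown. The constants hidden by $O$, $\Omega$ and $\Theta$ are absolute, and we make no attempt to optimize them.

\section{Overview}
\label{sec:overview}

\subsection{Upper Bounds for \texorpdfstring{\cluster{} and \clusterstar{}}{Cluster and Cluster*}}

A \defn{run} of length $r$ is a sequence $x,x+1,\dots,x+r-1$ modulo $m$. \cluster{} returns a single run of length $m$ with a uniformly random start. We give \clusterstar{} two integer parameters: an initial length $h\ge1$ and a growth factor $b\ge2$.

\begin{tcolorbox}[title={Algorithm $\clusterstar(h,b)$}]
Return the IDs of a run of length $h$, then those of a run of length $hb$, then $hb^2$, and so on. Draw the start of each run independently and uniformly from $[m]$.
\end{tcolorbox}

The next lemma is a routine extension of~\cite[Theorem 8]{DFTW}, which is essentially the case $h=1$, $b=2$.

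\begin{restatable}{lemma}{lemupper}
\label{lem:upper}
We have $p_{\cluster}(n,d)\le n^2d/m$. If $\A=\clusterstar(h,b)$ and $d\ge nh$, then
\[
p^{\obl}_\A(n,d)\le\frac{nd}{m}\Big(2+\log_b\Big(1+\frac d{nh}\Big)\Big)
\quad\text{and}\quad
p_\A(n,d)\le(b+1)\frac{nd}{m}\Big(2+\log_b\Big(1+\frac d{nh}\Big)\Big).
\]
\end{restatable}

In particular, an algorithm that is tuned to the load, with $h=\lfloor d/n\rfloor$ and $b=2$, has constant overhead. So no single pair $(n,d)$ is hard for all algorithms, and a better lower bound has to play several loads against each other.

\subsection{Worst-Case Analysis Against Adaptive Adversaries}

Our main theorem says that no algorithm is good at all of $K$ loads that double from one to the next. The number of instances may be prescribed separately for each load.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
There is a constant $\gamma>0$ with the following property. Let $h,K\ge1$ and $n_1,\dots,n_K\ge\nu\ge2$ be integers, and let $d_k=2^khn_k$. For every algorithm $\A$ there is a $k\in[K]$ with
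\[
p_\A(n_k,d_k)\ge\gamma\min\Big(1,\frac{n_kd_k}{m}\min(\nu,K)\Big).
\]
\end{restatable}

The proof confronts the algorithm with a dilemma. Suppose that the first $t$ IDs of an instance give away many more than $t$ of its later IDs. Then the adversary can cheaply inspect many instances and spend the rest of its budget on those that are about to collide. Suppose instead that every doubling of $t$ brings IDs that could not be foreseen. Then the $K$ doublings are almost separate chances for a collision. If they draw on the same part of $[m]$, these chances add up. If they draw on different parts, a typical part has only $m/K$ IDs. Either way a factor of $K$ is lost.

It follows that the logarithm in the bound for \clusterstar{} cannot be improved at any load.

\begin{restatable}{corollary}{corlog}
\label{cor:log}
Let $f$ be nondecreasing, and suppose that $p_\A(n,d)\le f(d/n)\cdot nd/m$ for all $d\ge n\ge2$. Then $f(H)=\Omega(\log H)$ for all $2\le H\le m$.
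\end{restatable}

More generally, whichever intervals for $n$ and $d$ are given, one of \cluster{} and $\clusterstar(h,2)$ is optimal.

\begin{restatable}{theorem}{thmbox}
\label{thm:box}
For every box $\B$, with $N=N(\B)$ and $\Delta=\Delta(\B)$,
\[
\min_\A\ \max_{(n,d)\in\B}\ \frac{p_\A(n,d)}{nd/m}=\Theta\big(\min(N,\log2\Delta)\big).
\]
\end{restatable}

For example, the optimal overhead is $\Theta(\log m)$ if nothing is known. It is $\Theta(\min(n,\log(2m/n^2)))$ if only $n$ is known, and $\Theta(\log\min(d,m/d))$ if only $d$ is known.

The loss is not confined to tiny probabilities. It also occurs at any prescribed failure rate.

\begin{restatable}{corollary}{corcapacity}
\label{cor:capacity}
Let $C/m\le\varepsilon\le1/2$, where $C$ is a sufficiently large constant. The largest $M$ for which some algorithm satisfies $p_\A(n,d)\le\varepsilon$ whenever $nd\le M$ is $\Theta(\varepsilon m/\log(\varepsilon m))$.
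\end{restatable}

\subsection{Analysis at Typical Loads}

Theorem~\ref{thm:main} produces one bad load. With somewhat more instances, nearly all loads are bad.

\begin{restatable}{theorem}{thmmost}
\label{thm:most}
For every $\eta\in(0,1)$ there is a $\gamma_\eta>0$ with the following property. Let $h,K\ge1$ and $n_1,\dots,n_K\ge\max(2,K^{5/\eta})$ be integers, and let $d_k=2^khn_k$. For every algorithm $\A$, all but at most $\eta K$ values $k\in[K]$ satisfy
\[
p_\A(n_k,d_k)\ge\gamma_\eta\min\Big(1,\frac{n_kd_k}{m}K\Big).
\]
\end{restatable}

One might expect $n_k\ge K$ to be enough, as it is in Theorem~\ref{thm:main}. This is false. An instance can interrupt its run with detours so long that an adversary with a small budget never sees the run resume. Given $n\ge K\ge4$, let $\Lambda=4\lceil\log n\rceil$ and $b_j=\lceil K^{3/4}\rceil2^{j\Lambda}$ for $0\le j<K$.

\begin{tcolorbox}[title={Algorithm $\detour(n,K)$}]
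Set aside a main part of $\lfloor m/2\rfloor$ IDs and $K$ chunks of $\lfloor m/(2K)\rfloor$ IDs each. For $0\le j<K$, cut as many bins of $b_j$ IDs as possible from chunk $j$. Serve requests number $b_j+1,\dots,nb_j$ by repeatedly drawing an independent, uniformly random bin of chunk $j$ and returning its IDs. Serve all other requests with a single copy of \cluster{} on the main part.
\end{tcolorbox}

\begin{restatable}{theorem}{thmdetour}
\label{thm:detour}
Let $n\ge K\ge4$, $d_k=2^kn$ and $\A=\detour(n,K)$. Then $p_\A(n,d_k)=O(K^{3/4}nd_k/m)$ for an $\Omega(\log K/\log n)$-fraction of the values $k\in[K]$.
\end{restatable}

Taking $K$ and then $m$ large shows that there is a constant $c>0$ such that, for $\eta\le c$, the exponent $5/\eta$ in Theorem~\ref{thm:most} cannot be replaced by $c/\eta$.

\subsection{Oblivious Versus Adaptive Guarantees}

\clusterstar{} pays for its robustness even when the adversary turns out to be oblivious. A larger growth factor $b$ lowers this cost and weakens the adaptive guarantee. No algorithm offers a better exchange.

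\begin{restatable}{theorem}{thmtradeoff}
\label{thm:tradeoff}
Let $1\le K\le\log m$. Suppose that $p_\A(n,d)\le L_{\mathrm a}nd/m$ and $p^{\obl}_\A(n,d)\le L_{\mathrm o}nd/m$ whenever $d/n\le2^K$. Then
\[
L_{\mathrm o}=\Omega\Big(1+\frac{K}{\log(2+L_{\mathrm a}/K)}\Big).
\]
For every $L_{\mathrm a}\ge12K$, some $\clusterstar(1,b)$ attains this bound up to a constant factor.
\end{restatable}

Corollary~\ref{cor:log} and its proof show that $L_{\mathrm a}=\Omega(K)$ is necessary, so this covers the whole trade-off. With $K=\log m$, constant oblivious overhead forces adaptive overhead $m^{\Omega(1)}$, and the optimal adaptive overhead $O(\log m)$ forces oblivious overhead $\Omega(\log m)$.

\section{Worst-Case Upper Bounds}
\label{sec:upper}

A run of length $r$ with a uniformly random start meets a fixed run of length $r'$ with probability at most $(r+r')/m$. All three bounds follow from this fact.

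\lemupper*
\begin{proof}
Two instances of \cluster{} can only collide if their first $d$ IDs intersect. A union bound gives $\binom n2\cdot2d/m\le n^2d/m$.

Now consider $\clusterstar(h,b)$. Suppose that an instance has received $x\ge1$ requests and has started $j+1$ runs. Then $h(1+b+\dots+b^{j-1})<x$. Hence $j+1\le2+\log_b(1+x/h)$, and these runs have total length at most $h+bx$. Summing over the instances and using concavity, the number of runs in the game and their total length are always at most
\[
\lambda:=n\Big(2+\log_b\Big(1+\frac d{nh}\Big)\Big)\qquad\text{and}\qquad\sigma:=(b+1)d,
\]
respectively. We may assume $\sigma\le m$, so that no run meets itself.

Let $r_1,r_2,\dots$ be the lengths of the runs in the order in which they are started. When a run is started, its length is determined by the past and its position is independent of the past. So a repetition occurs with probability at most $\E[\sum_{i<j}(r_i+r_j)]/m\le\lambda\sigma/m$.

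Against an oblivious adversary, the number of IDs used from each run is fixed in advance. The same argument applied to the used parts of the runs gives $\lambda d/m$.
\end{proof}

\section{Forecasting the IDs of an Arbitrary Algorithm}
\label{sec:tools}

Throughout this section we fix an algorithm $\A$. The goal is Lemma~\ref{lem:count}, which limits the number of loads at which $\A$ can perform well.

\subsection{A Birthday Bound}

We first show that an algorithm is penalized for concentrating on a small set $Z$ of IDs. The case $Z=[m]$ is~\cite[Corollary 17]{DFTW}.

\begin{lemma}
\label{lem:birthday}
Let $n\ge2$, $t\in[m]$ and $Z\subseteq[m]$. If $\E|X[t]\cap Z|\ge t/4$, then
\[
p^{\obl}_\A(n,nt)\ge\min\Big(\frac1{32},\frac{n^2t}{2^{15}|Z|}\Big).
\]
\end{lemma}
\begin{proof}
Let $Z'$ consist of those $z\in Z$ with $\Pr[z\in X[t]]\ge t/(8|Z|)$. Then $\E|X[t]\cap Z'|\ge t/8$. Request $t$ IDs from each instance, and let $a=\lfloor n/2\rfloor\ge n/3$. The first $a$ instances give at most $at$ answers in $Z'$, and at least $at/8$ in expectation. So with probability at least $1/16$ they give at least $at/16$ such answers.

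Condition on such an outcome of the first $a$ instances, and suppose that it contains no collision. Then these answers form a set $S\subseteq Z'$ with $|S|\ge at/16$. Each further instance independently meets $S$ with probability at least
\[
\frac{\E|X[t]\cap S|}{t}\ge\frac{|S|}{8|Z|}\ge\frac{nt}{384|Z|}.
\]
There are at least $n/2$ further instances, and $1-e^{-y}\ge\min(1,y)/2$ for $y\ge0$. Overall, the collision probability is at least $\frac1{32}\min(1,n^2t/(768|Z|))$.
\end{proof}

Taking $Z=[m]$ and $t=\lfloor d/n\rfloor$ when $d\le m$, we recover
\begin{equation}
\label{eq:basic}
p_\A(n,d)\ge p^{\obl}_\A(n,d)=\Omega(\min(1,nd/m)).
\end{equation}

\subsection{Safe Scales and Forecasts}

Fix an integer $h\ge1$ and reals $L>0$ and $\nu\ge2$. For each \defn{scale} $k\ge1$ let $t_k=2^{k-1}h$. Call $k$ \defn{safe} if there is an integer $n\ge\nu$, its \defn{witness}, such that
\begin{equation}
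\label{eq:safe}
p_\A(n,2nt_k)\le\min\Big(\frac1{64},\frac{Ln^2t_k}{m}\Big).
\end{equation}

\begin{lemma}
\label{lem:safe}
Let $k$ be safe with witness $n$. Then
\begin{enumerate}[(i)]
\item $2^kh\le m$, $L\ge2^{-15}$ and $n\le32\sqrt{m/h}$;
\item $\E|X[t_k]\cap Z|<t_k/4$ for every $Z\subseteq[m]$ with $|Z|<m/(2^{15}L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The probability in \eqref{eq:safe} is less than $1$, so $2^kh\le2nt_k\le m$. If $\E|X[t_k]\cap Z|\ge t_k/4$, then Lemma~\ref{lem:birthday} and \eqref{eq:safe} give
\[
\frac{n^2t_k}{2^{15}|Z|}\le\min\Big(\frac1{64},\frac{Ln^2t_k}{m}\Big).
\]
This proves (ii). The choice $Z=[m]$ proves the rest of (i).
\end{proof}

For the remainder of the section we restrict attention to the scales $1,\dots,J$. We write $W=2^J$ and $T=t_J=Wh/2$, and we assume
\begin{equation}
\label{eq:window}
J\ge4,\qquad W^{20}h\le m,\qquad2^{15}L\le W.
\end{equation}
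An ID $z$ is \defn{light} if $\Pr[z\in X[T]]\le W^2h/m$. These probabilities sum to $T$, so at most $m/(2W)$ IDs are not light.

Let $\F_j$ denote the sequence of the first $t_j$ IDs of an instance. For $j\in[J]$, the \defn{forecast} of the instance at scale $j$ is
\[
R_j=\big\{z\text{ light}\ \big|\ \Pr[z\in X[T]\mid\F_i]\ge1/W\text{ for some }i\in[j]\big\}.
\]
We put $R_j=\emptyset$ for $j\le0$. The set $R_j$ is determined by $\F_j$, it grows with $j$, and it contains all light IDs in $X[t_j]$. So Lemma~\ref{lem:safe}(ii) gives
\begin{equation}
\label{eq:light}
\E|X[t_k]\cap R_k|\ge\tfrac34t_k\qquad\text{for every safe }k\in[J].
\end{equation}

The next lemma says that forecasts rarely overlap, and that IDs outside the forecast rarely appear. Let $\delta=W^7h/m$.

\begin{lemma}
\label{lem:forecast}
\leavevmode
\begin{enumerate}[(i)]
\item If $S$ is a possible value of $R_J$, then $\E|R_J\cap S|\le\delta h$.
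\item If $S$ is a set of at most $T$ light IDs and $j\in[J]$, then $\E\big[\,|(S\cap X[T])\setminus R_j|\ \big|\ \F_j\big]\le h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$, the probabilities $\Pr[z\in X[T]\mid\F_i]$ sum to $T$. Hence $|R_J|\le JTW\le W^3h$ always holds. By Markov's inequality and a union bound over $i$, a light ID belongs to $R_J$ with probability at most $JW\cdot W^2h/m\le W^4h/m$. Multiplying the two bounds gives (i).

Given $\F_j$, each ID in $S\setminus R_j$ lies in $X[T]$ with probability less than $1/W$. Since $T/W\le h$, this gives (ii).
\end{proof}

\subsection{The Adversary}

For $1\le i\le k\le J$ let $P_{i,k}=X[t_k]\cap R_i$. These are the IDs that are forecast at scale $i$ and returned by scale $k$. Using primes for a second, independent instance, define
\[
\omega(i,k)=\E\min\Big(1,\frac{|P_{i,k}\cap P'_{i,k}|}{h}\Big).
\]
This measures the collisions up to scale $k$ that can be anticipated at scale $i$. An adaptive adversary can realize them while paying only for scale $i$. Let $\ell=\lfloor\log\nu\rfloor-1$, so that $\ell\ge0$ and $\nu/4<2^\ell\le\nu/2$.

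\begin{lemma}
\label{lem:attack}
If $i$ is safe and $i\le k\le\min(J,i+\ell)$, then $\omega(i,k)\le48Lt_i/m$.
\end{lemma}
\begin{proof}
Let $n$ be a witness for $i$. Lemma~\ref{lem:safe}(i) and \eqref{eq:window} give
\begin{equation}
\label{eq:ndelta}
n\delta\le32W^7\sqrt{h/m}\le32W^{-3}\le\frac1{8W}.
\end{equation}
Let $M=\lfloor n/2^{k-i+1}\rfloor$. Since $2^{k-i+1}\le\nu\le n$, we have $M\ge1$, and therefore $M\ge n/2^{k-i+2}\ge n/(2W)$. The adversary proceeds as follows.
\begin{enumerate}
\item Request $t_i$ IDs from each of the $n$ instances, and compute their forecasts $R_i^1,\dots,R_i^n$.
\item Using independent coins, \defn{mark} each pair $\{a,b\}$ of instances with probability $\min(1,|R_i^a\cap R_i^b|/h)$.
\item If at most $M$ pairs are marked, query every instance in a marked pair until it has returned $t_k$ IDs.
\end{enumerate}
This takes at most $nt_i+2Mt_k\le2nt_i$ requests.

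Think of all permutations as drawn in advance. For a pair $e$, let $\calE_e$ be the event that $e$ is marked and the sets $X[t_k]$ of its two instances intersect. It depends only on these two instances and on the coin of $e$. Whenever their sets $P_{i,k}$ share $y>0$ IDs, their sets $X[t_k]$ intersect and $e$ is marked with probability at least $\min(1,y/h)$. Hence $\Pr[\calE_e]\ge\omega(i,k)$. If $Y$ counts the events $\calE_e$ that occur, then
\[
\mu:=\E Y\ge n^2\omega(i,k)/4.
\]

Every pair $f\ne e$ contains an instance outside $e$. Conditioning on all other instances and on the coin of $e$, Lemma~\ref{lem:forecast}(i) shows that
\begin{equation}
\label{eq:other}
\Pr[\calE_e\text{ occurs and $f$ is marked}]\le\delta\Pr[\calE_e].
\end{equation}
Fewer than $2n$ pairs share an instance with $e$, and the events of disjoint pairs are independent. Thus
\[
\E Y^2\le\mu+2n\delta\mu+\mu^2\le\mu(2+\mu).
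\]

Let $\tilde Y=Y$ if at most $M$ pairs are marked, and $\tilde Y=0$ otherwise. The adversary wins if $\tilde Y>0$. Given $\calE_e$, the expected number of other marked pairs is at most $n^2\delta/2$, by \eqref{eq:other}. By Markov's inequality and \eqref{eq:ndelta}, this number reaches $M$ with probability at most $n\delta W\le1/2$. Hence $\E\tilde Y\ge\mu/2$, and the Cauchy--Schwarz inequality gives
\[
p_\A(n,2nt_i)\ge\Pr[\tilde Y>0]\ge\frac{(\E\tilde Y)^2}{\E Y^2}\ge\frac{\mu}{4(2+\mu)}\ge\frac{\min(1,\mu)}{12},
\]
where we may assume $\mu>0$. Comparing this with \eqref{eq:safe}, we get $\mu\le12Ln^2t_i/m$, and the lemma follows.
\end{proof}

\subsection{Collisions Between Newly Forecast IDs}

We now bound $\omega$ from below. To do so, we classify the IDs of an instance by the scale at which they enter its forecast.

Let $G\subseteq[J]$ be any set of scales. For $j\in G$, let $j^-$ be the largest element of $G\cup\{0\}$ that is smaller than $j$. For a \defn{lag} $r\ge0$, let $G_r=\{j\in G\mid j+r\le J\}$, and define
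\[
D_{j,r}=X[t_{j+r}]\cap(R_j\setminus R_{j^-})\quad\text{for }j\in G_r,
\qquad\qquad
A_r(G)=\sum_{j\in G_r}\frac{\E|D_{j,r}|}{t_{j+r}}.
\]

\begin{lemma}
\label{lem:energy}
For every $G\subseteq[J]$ and $r\ge0$,
\[
A_r(G)^2\le(4r+10)\,m\sum_{i\in G_r}\frac{\omega(i,i+r)}{t_{i+r}}.
\]
\end{lemma}
\begin{proof}
The indices $i,j,k$ in this proof range over $G_r$, and we write $D_j$ for $D_{j,r}$. The sets $D_j$ of one instance are pairwise disjoint. Let $q_j(z)=\Pr[z\in D_j]/t_{j+r}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
A_r(G)^2\le m\sum_{z\in[m]}\Big(\sum_jq_j(z)\Big)^2
\le2m\sum_i\sum_{j\le i}\sum_{z\in[m]}q_i(z)q_j(z)
=2m\sum_i\frac{\E U_i}{t_{i+r}},
\end{equation}
where
\[
U_i=\sum_{j\le i}\frac{|D'_i\cap D_j|}{t_{j+r}}.
\]
Fix $i$ and write $U=U_i$. The key point is that a collision with one set $D_j$ does not bring along collisions with many later ones.

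\begin{claim}
\label{clm:moment}
$\E U^2\le(2r+4)\,\E U$.
\end{claim}
\begin{proof}
Condition on the primed instance. Then $S=D'_i$ is a fixed set of at most $T$ light IDs. Let $u_j=|S\cap D_j|/t_{j+r}$. This number lies in $[0,1]$ and is determined by $\F_{j+r}$.

Fix $j\le i$ and consider the indices $k$ with $j\le k\le i$. At most $r+1$ of them have $k^-<j+r$, because all such indices except the largest lie in $\{j,\dots,j+r-1\}$. For the other indices, the sets $D_k$ are disjoint subsets of $X[T]\setminus R_{j+r}$. Since $t_{k+r}\ge h$,
\[
\sum_{k:\,j\le k\le i}u_k\le r+1+\frac{|(S\cap X[T])\setminus R_{j+r}|}{h}.
\]
By Lemma~\ref{lem:forecast}(ii), the right-hand side has expectation at most $r+2$ given $\F_{j+r}$. Therefore
\[
\E U^2\le2\sum_{j\le i}\E\Big[u_j\sum_{k:\,j\le k\le i}u_k\Big]\le2(r+2)\sum_{j\le i}\E u_j.
\]
Averaging over the primed instance proves the claim.
\end{proof}

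The Cauchy--Schwarz inequality and Claim~\ref{clm:moment} give
\[
(\E U)^2\le\E\Big[\frac U{1+U}\Big]\cdot\E[U(1+U)]\le\E[\min(1,U)]\cdot(2r+5)\,\E U.
\]
The sets $D_j$ with $j\le i$ are disjoint subsets of $P_{i,i+r}$, and $D'_i\subseteq P'_{i,i+r}$. Hence $U\le|P_{i,i+r}\cap P'_{i,i+r}|/h$, and so $\E U\le(2r+5)\,\omega(i,i+r)$. Substituting this into \eqref{eq:cs} proves the lemma.
\end{proof}

\subsection{Counting Safe Scales}

Call a safe scale $k\in[J]$ \defn{anchored} if there is a safe scale $j\in[k]$, its \defn{anchor}, with
\[
768L\le2^{k-j}\le2^\ell.
\]
We will see that most IDs at an anchored scale are missing from the forecast at the anchor. They must therefore enter the forecast with a small lag, and the previous two lemmas limit how often this can happen.

\begin{lemma}
\label{lem:count}
Assume \eqref{eq:window}. Let $G$ be the set of safe scales in $[J]$, and let $\alpha$ be the number of anchored scales. Then
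\begin{enumerate}[(i)]
\item $\sum_{r=0}^{\ell}A_r(G)\ge\alpha/2$;
\item $A_r(G)=O(2^{-r/4}\sqrt{LJ})$ for $0\le r\le\ell$.
\end{enumerate}
In particular, $\alpha=O(\sqrt{LJ})$.
\end{lemma}
\begin{proof}
Let $k$ be anchored, with anchor $j$. Note that $y\le t_k\min(1,y/h)$ for $0\le y\le t_k$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:attack},
\begin{align*}
(\E|P_{j,k}|)^2&\le m\sum_{z\in[m]}\Pr[z\in P_{j,k}]^2=m\,\E|P_{j,k}\cap P'_{j,k}|\\
&\le mt_k\,\omega(j,k)\le48Lt_jt_k\le t_k^2/16.
\end{align*}
So $\E|X[t_k]\cap R_j|\le t_k/4$, and \eqref{eq:light} yields $\E|X[t_k]\cap(R_k\setminus R_j)|\ge t_k/2$. The last set is the disjoint union of the sets $D_{i,k-i}$ with $i\in G$ and $j<i\le k$. Hence
\[
\sum_{i\in G,\ j<i\le k}\frac{\E|D_{i,k-i}|}{t_k}\ge\frac12.
\]
Each term here occurs in $A_r(G)$ for $r=k-i\le\ell$, and different values of $k$ use different terms. Summing over $k$ proves (i).

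For $r\le\ell$ and $i\in G_r$, Lemma~\ref{lem:attack} gives $m\,\omega(i,i+r)/t_{i+r}\le48L2^{-r}$. By Lemma~\ref{lem:energy}, $A_r(G)^2\le48(4r+10)2^{-r}LJ$, which implies (ii). The last assertion follows by summing (ii) over $r$.
\end{proof}

\section{Worst-Case Lower Bound Against Adaptive Adversaries}
\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

\thmmain*
\begin{proof}
Let $\gamma\le2^{-16}$ be a small constant, and suppose that the inequality fails for all $k\in[K]$. Since $d_k=2n_kt_k$, all these scales are safe for $L=2\gamma\min(\nu,K)$. By Lemma~\ref{lem:safe}(i), we have $2^Kh\le m$ and $K\ge2^{-16}/\gamma$. So by choosing $\gamma$ small we can make $K$ exceed any given constant. Replacing $\nu$ by $\min(\nu,K)$, we may assume that $\nu\le K$ and $L=2\gamma\nu$.

Let $J=\lfloor K/20\rfloor$. Then \eqref{eq:window} holds, because $2^{20J}h\le m$ and $2^{15}L\le K\le2^J$. Moreover $2^\ell>\nu/4\ge768L$, so every $k$ with $\ell<k\le J$ has the anchor $k-\ell$. Since $\ell\le\log K\le J/2$, at least $J/2$ scales are anchored.

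Lemma~\ref{lem:count} now gives $J/2=O(\sqrt{LJ})$. Thus $L=\Omega(K)$, with a constant that does not depend on $\gamma$. For small $\gamma$ this contradicts $L\le2\gamma K$.
\end{proof}

\corlog*
\begin{proof}
By \eqref{eq:basic} with $n=d=2$, we have $f(H)\ge f(1)=\Omega(1)$, so we may assume that $H$ is large. Apply Theorem~\ref{thm:main} with $h=1$ and $n_k=\nu=K=\lfloor\frac12\log H\rfloor$. Since $Kn_kd_k\le K^32^K\le m$, some $k\in[K]$ satisfies $f(H)\ge f(2^k)\ge\gamma K$.
\end{proof}

\corcapacity*
\begin{proof}
By Lemma~\ref{lem:upper}, $\clusterstar(1,2)$ achieves $M=\Omega(\varepsilon m/\log(\varepsilon m))$.

For the converse, let $h=1$, $\nu=K=\lfloor\frac12\log(\varepsilon m)\rfloor$ and $n_k=\lceil\sqrt{\varepsilon m/(2^kK)}\,\rceil$. As $\varepsilon m$ is large, we have $n_k\ge K$ and $\varepsilon m/K\le n_kd_k\le4\varepsilon m/K$. For any $\A$, Theorem~\ref{thm:main} gives a $k$ with $p_\A(n_k,d_k)\ge\gamma\varepsilon$. Repeating the attack on $s=\lceil3/\gamma\rceil$ disjoint groups of instances shows that $p_\A(sn_k,sd_k)\ge1-e^{-3\varepsilon}>\varepsilon$. Hence $M<4s^2\varepsilon m/K$.
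\end{proof}

\subsection{The Optimal Overhead on a Box}

\thmbox*
\begin{proof}
By Lemma~\ref{lem:upper}, \cluster{} has overhead at most $N$ on $\B$. If $h$ is the smallest load in $\B$ rounded down, then $\clusterstar(h,2)$ has overhead $O(\log2\Delta)$. This proves the upper bound.

For the lower bound we may assume, by \eqref{eq:basic}, that $\Delta$ exceeds a large constant. Let $\nu=\min(N,\lceil\log\Delta\rceil)$ and $K=\lfloor\frac14\log\Delta\rfloor$. Then $2^{K+1}\nu\le\Delta^{1/3}$.

Let $n_0$ be the smallest $n$ occurring in $\B$. If $(n,d)\in\B$ and $n_0\le n'\le n$, then $(n',d)\in\B$. The smallest load is attained at $(N,d_-)$ and the largest at $(n_0,d_+)$, where
\[
d_-=\max(\min I',N)\qquad\text{and}\qquad d_+=\min(\max I',\lfloor m/n_0\rfloor).
\]
Put $n_*=\max(n_0,\nu)\le N$ and $d_*=\min(\max I',\lfloor m/n_*\rfloor)$. Then $n_*\le\nu n_0$ and $d_*\ge d_+/(2\nu)$, so
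\[
\frac{d_*}{d_-}\cdot\frac N{n_*}\ge\frac{\Delta}{2\nu^2}\ge\Delta^{2/3}.
\]
One of the two factors is therefore at least $\Delta^{1/3}$.
\begin{itemize}
\item Case 1: $d_*/d_-\ge\Delta^{1/3}$. Take $n_k=n_*$ and $h=\lceil d_-/n_*\rceil$. Then $d_-\le d_k\le2^{K+1}d_-\le d_*/\nu$. So $(n_k,d_k)\in\B$ and $\nu n_kd_k\le m$.
\item Case 2: $N/n_*\ge\Delta^{1/3}$. Take $n_k=2^{K-k}n_*\le N/\nu$ and $h=\lfloor d_-/(2^Kn_*)\rfloor$, which is positive because $d_-\ge N$. Then $d_-/2\le d_k\le d_-$. So $(n_k,d_-)\in\B$ and $\nu n_kd_k\le Nd_-\le m$.
\end{itemize}
In both cases Theorem~\ref{thm:main} gives a $k$ with $p_\A(n_k,d_k)\ge\gamma\min(\nu,K)\,n_kd_k/m$. At the corresponding pair of $\B$, the overhead is at least $\frac\gamma2\min(\nu,K)=\Omega(\min(N,\log2\Delta))$.
\end{proof}

\section{Lower and Upper Bounds at Typical Loads}
\label{sec:most}

\subsection{Almost All Scales Are Unsafe}

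Theorem~\ref{thm:main} found anchors by assuming that every scale is safe. When $\nu$ is large, anchors may lie at many distances, so any dense set of safe scales contains many of them.

\thmmost*
\begin{proof}
Let $\nu=\max(2,K^{5/\eta})$ and $L=2\gamma_\eta K$, with $\gamma_\eta\le2^{-16}$. Every $k$ that violates the inequality is safe, so it suffices to count the safe scales in $[K]$. Suppose that there is one, and let $k^*$ be the largest. By Lemma~\ref{lem:safe}(i), $2^{k^*}h\le m$ and $K\ge2^{-16}/\gamma_\eta$. By choosing $\gamma_\eta$ small, we may thus assume that $K$ is large in terms of $\eta$.

Let $J=\lfloor\eta K/80\rfloor$. At most $20J\le\eta K/4$ of the safe scales exceed $k^*-20J$. The others are covered by at most $K/J$ disjoint \defn{windows} $\{s+1,\dots,s+J\}\subseteq[K]$ with $0\le s<k^*-20J$. Replacing $h$ by $2^sh$ turns such a window into $[J]$ and preserves safety. Then \eqref{eq:window} holds, since $2^{20J}2^sh\le m$ and $2^{15}L\le K\le2^J$. By Lemma~\ref{lem:count}, the number of scales that are anchored within their own window is at most
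\[
\frac KJ\cdot O(\sqrt{LJ})=O\big(K\sqrt{\gamma_\eta/\eta}\big),
\]
which is at most $\eta K/4$ if $\gamma_\eta$ is small.

To count the remaining safe scales, cut the windows into at most $K/\ell+K/J$ pieces, each consisting of at most $\ell$ consecutive scales. Since $768L\le K$, the smallest safe scale $j$ of a piece is an anchor for every safe $k\ge j+\lceil\log K\rceil$ in that piece. So the number of safe scales in the windows that are not anchored is at most
\[
\lceil\log K\rceil\Big(\frac K\ell+\frac KJ\Big)
\le K\cdot\frac{\log K+1}{(5/\eta)\log K-2}+O\Big(\frac{\log K}{\eta}\Big)\le\frac{\eta K}2.
\]
The three counts add up to at most $\eta K$.
\end{proof}

\subsection{Analysis of \texorpdfstring{\detour{}}{Detour}}

\thmdetour*
\begin{proof}
Let $g=\lfloor\frac12\log K\rfloor$, and consider the scales $k\in[K]$ with $j\Lambda<k\le j\Lambda+g$ for some $j\ge0$. They form a fraction of at least $g/\Lambda=\Omega(\log K/\log n)$ of $[K]$. Fix such $k$ and $j$, and let $d=d_k$. Then
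\[
K^{1/4}\,d/n\le b_j\le K^{3/4}\,d/n.
\]
In particular $d\le nb_j$, so no instance gets past its detour through chunk $j$.

We may assume $K^{3/4}nd\le m/8$. Then $b_j\le m/(8K)$, and each chunk $i\le j$ has at least $m/(4Kb_i)$ bins. If at most $\lambda$ bins are ever drawn from chunk $i$, then one of them is drawn twice with probability at most $4\lambda^2Kb_i/m$. There are three sources of repetitions.
\begin{itemize}
\item The main part. Each instance uses at most the first $b_j$ IDs of its run. Two of these prefixes intersect with probability $O(n^2b_j/m)$.
\item Chunk $j$. An instance that draws $y\ge1$ bins here has received more than $yb_j$ requests. So we can take $\lambda=d/b_j$, which gives probability at most $4Kd^2/(b_jm)$.
\item The chunks $i<j$. Here we can take $\lambda=n^2$. Since $\sum_{i<j}b_i\le2b_j/n^4$, they contribute at most $8Kb_j/m\le8n^2b_j/m$ in total.
\end{itemize}
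By the bounds on $b_j$, each of the three terms is $O(K^{3/4}nd/m)$.
\end{proof}

\section{Trade-Off Between Oblivious and Adaptive Adversaries}
\label{sec:tradeoff}

We apply Lemma~\ref{lem:energy} twice. The adaptive guarantee shows that many IDs enter the forecast only shortly before they are returned. These IDs then cause collisions between just two instances, even without adaptivity.

\thmtradeoff*
\begin{proof}
For the upper bound, take $b=\lfloor L_{\mathrm a}/(6K)\rfloor\ge2$. By Lemma~\ref{lem:upper}, at loads up to $2^K$ the algorithm $\clusterstar(1,b)$ has adaptive overhead at most $(b+1)(K+3)\le6bK\le L_{\mathrm a}$. Its oblivious overhead is at most $2+(K+1)/\log b$, and $\log b=\Omega(\log(2+L_{\mathrm a}/K))$.

We turn to the lower bound. By \eqref{eq:basic}, $L_{\mathrm o}=\Omega(1)$. We may therefore assume that $K$ is large and that $L_{\mathrm a}\le2^{K/40}$. Set
\[
h=1,\qquad L=2L_{\mathrm a},\qquad\nu=2+\lceil2^{12}L\rceil,\qquad J=\lfloor K/20\rfloor.
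\]
Then \eqref{eq:window} holds. Every $k\in[J]$ is safe with witness $\nu$, because
\[
p_\A(\nu,2\nu t_k)\le L\nu^2t_k/m=O\big(2^{3K/40+K/20-K}\big),
\]
which is at most $1/64$. Since $2^\ell>\nu/4\ge768L$ and $\ell\le K/40+O(1)$, at least $J-\ell\ge J/3$ scales are anchored.

By Lemma~\ref{lem:count}(i), $\sum_{r=0}^{\ell}A_r([J])\ge J/6$. By Lemma~\ref{lem:count}(ii), there is a positive integer $s=O(\log(2+L/J))$ such that the terms with $r\ge s$ contribute at most $J/12$. Let $G^1,\dots,G^s$ be the residue classes of $[J]$ modulo $s$. Regrouping the remaining terms gives
\[
\frac J{12}\le\sum_{r=0}^{s-1}A_r([J])=\sum_{k=1}^J\frac{\E|X[t_k]\cap(R_k\setminus R_{k-s})|}{t_k}=\sum_{c=1}^sA_0(G^c).
\]

The oblivious guarantee for two instances yields
\[
\omega(k,k)\le\Pr[X[t_k]\cap X'[t_k]\ne\emptyset]\le p^{\obl}_\A(2,2t_k)\le4L_{\mathrm o}t_k/m.
\]
So Lemma~\ref{lem:energy} gives $A_0(G^c)^2\le40L_{\mathrm o}|G^c|$ for each $c$. By the Cauchy--Schwarz inequality, $(J/12)^2\le40sL_{\mathrm o}J$. Therefore $L_{\mathrm o}=\Omega(J/s)=\Omega(K/\log(2+L_{\mathrm a}/K))$.
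\end{proof}

\begin{thebibliography}{9}

\bibitem{AKA}
M.~Anoprenko, P.~Kuznetsov, and V.~Aksenov.
Brief announcement: Optimal construction of unique identifiers from bounded registers.
In \emph{Proc.\ PODC}, pages 62--65, 2025.

\bibitem{ABDPR}
H.~Attiya, A.~Bar-Noy, D.~Dolev, D.~Peleg, and R.~Reischuk.
Renaming in an asynchronous environment.
\emph{Journal of the ACM}, 37(3):524--548, 1990.

\bibitem{BM}
B.~Barak and M.~Mahmoody-Ghidary.
Merkle puzzles are optimal: An $O(n^2)$-query attack on any key exchange from a random oracle.
In \emph{Proc.\ CRYPTO}, 2009.

\bibitem{CS}
A.~Chakrabarti and M.~Stoeckl.
Finding missing items requires strong forms of randomness.
arXiv:2310.03634, 2023.

\bibitem{DFTW}
P.~C. Dillinger, M.~Farach-Colton, G.~Tagliavini, and S.~Walzer.
Optimal uncoordinated unique IDs.
In \emph{Proc.\ PODS}, 2023. Statement numbers refer to arXiv:2304.07109.

\bibitem{IR}
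R.~Impagliazzo and S.~Rudich.
Limits on the provable consequences of one-way permutations.
In \emph{Proc.\ STOC}, 1989.

\bibitem{Stoeckl}
M.~Stoeckl.
Streaming algorithms for the missing item finding problem.
arXiv:2211.05170, 2022.

\end{thebibliography}

\end{document}
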